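# A short proof of the cluster decomposition theorem for locally convergent structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nešetřil and Ossona de Mendez proved that every locally convergent sequence of finite structures splits into countably many globular clusters, a residual cluster and a negligible part, in such a way that marking the parts preserves convergence. We give a short elementary proof. A single slowly growing radius, read off from the distance between two random points, cuts out all the clusters at once. Convergence of power sums then lets us follow them along the whole sequence. We also obtain the universality statement, the classification of globular clusters and the formula for their number.

## 1. Introduction

**Previous work.** The theorem proved here is due to Nešetřil and Ossona de Mendez [1], who extended their earlier work on residual and non-dispersive sequences [2]. It is restated in [3] and applied by Hartman, Hons and Nešetřil [4]. The only proof I know is the original one, which has the following steps.

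- Local formulas are reduced to strongly local ones through a "weak algebra".
- A Stone-space representation and Lévy's continuity theorem give a limit law for the measure of a random ball.
- This law is shown to be discrete, and its atoms to satisfy an integrality condition.
- Clusters are constructed separately for each atom, using five interlocking parameter sequences. They are then assembled and split further.

There are analytic relatives in Lions' concentration-compactness principle [5] and in the profile decompositions of Mariş [6] and of Mukherjee and Varadhan [7]. These decompose measures along a subsequence. Here no subsequence may be taken, and the first-order statistics of the parts must converge.

**What is new.** The contribution is the proof, which needs none of the four steps above. It runs as follows.

1. *Cut.* Take balls of one common radius around a maximal separated set of heavy points. One inequality bounds all their boundaries together. This step uses only the distance between two random points, so the same balls serve every conservative lift.
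2. *Track.* Polynomials in the statistics of a ball, suitably weighted and summed over the balls, converge. Hence a ball of positive limit mass that appears along a subsequence appears along the whole sequence.
3. *Mark.* A local formula splits over the parts, so the marked sequence converges.

The only outside tools are compactness of the Hilbert cube and the Stone–Weierstrass theorem. No result of [1] is used.

**Borrowed ideas.** Slowly growing radii with almost empty annuli are standard in concentration-compactness [5, 6]. Identifying the parts by power sums is close in spirit to [7], and extracting them is the usual argument for convergent point measures [8, Chapter 3]. Separated centres, moments expressed by conjunctions, and slow truncation of a list of clusters all occur in [1]. That one-variable formulas suffice on a residual sequence was observed in [2].

## 2. Definitions and statement

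A *structure* $\mathbf A$ is a finite relational structure with a probability measure $\nu$ on its domain $A$. Distances are taken in the Gaifman graph, where two elements are adjacent if they occur in a common tuple of a relation. Write $N_d(X)$ for the closed $d$-neighbourhood of $X$, put $\partial X=N_1(X)\setminus X$, and let $\mathbf A[X]$ be the induced substructure.

A first-order formula $\phi(x_1,\dots,x_p)$, $p\ge1$, is *$t$-local* if it always has the same truth value in $\mathbf A$ as in $\mathbf A[N_t(\bar x)]$. It is *local* if it is $t$-local for some $t$. Its truth value is then also the same in every $\mathbf A[X]$ with $X\supseteq N_t(\bar x)$. So local formulas are closed under Boolean combinations and remain local in larger signatures.

Given a sequence $(\mathbf A_n)$, the symbol $\Pr$ refers to independent $\nu$-random elements of $A_n$. The sequence is *locally convergent* if $\Pr[\phi]$ converges for every local $\phi$. Unlabelled limits are for $n\to\infty$. A *conservative lift* adds relations without changing the Gaifman graphs or the measures. To *mark* a sequence of sets is to add it as a new unary relation.

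Signatures are countable. As in [1], "$\operatorname{dist}(x,y)\le d$" must be a formula, so we understand that finitely many symbols account for all Gaifman edges. This holds in finite signatures and passes to all conservative lifts. Distance bounds, and formulas with quantifiers restricted to $N_t(\bar x)$, are then local. (Some such convention is necessary. The theorem fails for the uniform $n$-point structures with binary relations $E_1,E_2,\dots$, all empty except that $E_n$ is complete when $n$ is even.)

Let $(\mathbf A_n)$ be locally convergent, and let $X=(X_n)$ with $X_n\subseteq A_n$. Operations on sequences are termwise.

- $X$ is *negligible* if $\nu(N_d(X_n))\to0$ for every $d$.
- $X$ is a *cluster* if $\partial X$ is negligible and marking $X$ preserves local convergence. Its *mass* is $\lim\nu(X_n)$.
- A cluster $X$ is *globular* if its mass is positive and, for every $\eta>0$, there is $d$ such that for all large $n$ some $d$-ball of $\mathbf A_n[X_n]$ covers $X_n$ up to measure $\eta$.
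- A cluster $X$ is *residual* if $\max_{u\in X_n}\nu(N_d(u))\to0$ for every $d$. We use $\max\emptyset=0$.
- A cluster is *universal* if it is a cluster of every locally convergent conservative lift.
- Clusters $X,Y$ are *interweaving* if every $Z$ with $Z_n\in\{X_n,Y_n\}$ is a cluster.

A *clustering* is a countable family of disjoint sequences with three properties: marking all of them preserves local convergence; the uncovered part is negligible and contains all their boundaries; and their masses sum to $1$. Each member of a clustering is a cluster. So is each finite union of members, since its mark is a disjunction of marks.

**Theorem.** *Every locally convergent sequence has a clustering consisting of a sequence $R$ and at most countably many sequences $G^i$, with the following properties.*

1. *Each $G^i$ is globular, and $R$ is residual.*
2. *Interweaving is an equivalence relation on the $G^i$. Each class is finite, its members have equal mass, and its union is a universal cluster.*
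3. *A sequence $X$ is a globular cluster if and only if $(X_n\mathbin\triangle G_n^{i(n)})$ is negligible for some indices $i(n)$ belonging to a single class.*
4. *For $\lambda>0$, the number of $G^i$ of mass $\lambda$ is*
$$\frac1\lambda\lim_{T\to\infty}\frac1{2T}\int_{-T}^{T}e^{-\mathrm i\lambda s}\sum_{w\ge1}\mu_w\frac{(\mathrm is)^w}{w!}\,ds,$$
*where $\mu_w=\lim_d\lim_n\Pr[\operatorname{dist}(x_0,x_j)\le d\text{ for }j=1,\dots,w]$.*

In the numbering of the arXiv version of [1], parts 1 and 2 give the main theorem, Theorem 1. Adding part 4 gives its detailed form, Theorem 7. That theorem also marks the uncovered part, which is harmless because this part is negligible. Part 3 is Theorem 8.

We use three elementary facts.

**(F1)** *If $a_{n,k}\to0$ for each fixed $k$, then $a_{n,k_n}\to0$ for some positive integers $k_n\to\infty$.*

Choose $n_1<n_2<\cdots$ with $|a_{n,k}|<1/k$ for $n\ge n_k$, and put $k_n=k$ for $n_k\le n<n_{k+1}$.

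**(F2)** *If $u\in X$, $v\notin X$ and $\operatorname{dist}(u,v)\le d$, then $u,v\in N_d(\partial X)$.*

A shortest path from $u$ to $v$ meets $\partial X$.

**(F3)** *For tuples $\bar x_b$ in $\mathbf D_b$, the statement $\mathbf D_1\sqcup\dots\sqcup\mathbf D_s\models\psi(\bar x_1,\dots,\bar x_s)$ is equivalent to a Boolean combination of statements $\mathbf D_b\models\theta(\bar x_b)$. The combination depends only on $\psi$ and the division of its variables into blocks.*

This is the simplest case of the Feferman–Vaught theorem [9], and follows by induction on $\psi$. An atomic formula is false if it mixes blocks, and otherwise has the required form. Connectives are immediate. For $\exists y$, take the disjunction over the summand $b$ containing $y$. Put the combination given by induction in disjunctive normal form, and move $\exists y$ onto the part of each conjunction that concerns $\mathbf D_b$.

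From now on $(\mathbf A_n)$ is locally convergent.

## 3. Cutting

**Lemma 1.** *There are $r_n\to\infty$, $\varepsilon_n\to0$ and families $\mathcal P_n$ of disjoint, mutually non-adjacent subsets of $A_n$, called pieces, with the following properties.*

*(a) The $r_n$-neighbourhood of $\bigcup_{C\in\mathcal P_n}\partial C$ has measure at most $\varepsilon_n$.*

*(b) If $u$ lies in no piece, then $\nu(N_{r_n}(u))\le\varepsilon_n$.*

*(c) Write $x\sim y$ if $x$ and $y$ lie in a common piece. Let $\delta_n(d)$ be the probability that exactly one of $x\sim y$ and $\operatorname{dist}(x,y)\le d$ holds. Then $\lim_d\limsup_n\delta_n(d)=0$.*

**Proof.** Let $q_n(d)=\Pr[\operatorname{dist}(x,y)\le d]$, $q(d)=\lim_nq_n(d)$ and $q_\infty=\sup_dq(d)$. By (F1), choose $r_n\to\infty$ with $q_n(9r_n)-q(9r_n)\to0$. For fixed $d$,
$$\gamma_n(d):=\Pr[d<\operatorname{dist}(x,y)\le9r_n]\longrightarrow q_\infty-q(d),$$
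and the right side tends to $0$ as $d\to\infty$. Since $\gamma_n$ is nonincreasing in $d$, we get $\gamma_n(r_n)\to0$. Choose positive $\varepsilon_n\to0$ with $\gamma_n(r_n)\le\varepsilon_n^2$.

Fix $n$ and write $r=r_n$, $\varepsilon=\varepsilon_n$. Call $v$ *heavy* if $\nu(N_r(v))\ge\varepsilon$. Let $V$ be a maximal set of heavy points at pairwise distance greater than $7r$. The pieces are the balls
$$N_{3r}(v),\qquad v\in V.$$
Distinct pieces are at distance greater than $r\ge1$.

Consider the annuli $W_v=N_{8r}(v)\setminus N_{2r}(v)$. The sets $N_r(v)\times W_v$, $v\in V$, are disjoint and consist of pairs at distance in $(r,9r]$. Hence
$$\varepsilon\sum_{v\in V}\nu(W_v)\le\gamma_n(r)\le\varepsilon^2.$$
So the annuli have total measure at most $\varepsilon$.

(a) Points of $\partial N_{3r}(v)$ are at distance $3r+1$ from $v$. Their $r$-neighbourhoods therefore lie in $W_v$.

(b) This is clear if $u$ is not heavy. Otherwise maximality gives $v\in V$ with $3r<\operatorname{dist}(u,v)\le7r$, and then $N_r(u)\subseteq W_v$.

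(c) Let $d\le r$. Points of one piece are within distance $6r$, so $\Pr[x\sim y,\ \operatorname{dist}(x,y)>d]\le\gamma_n(d)$. If $\operatorname{dist}(x,y)\le d$ and $x\not\sim y$, then $x$ or $y$ lies in no piece. By (b), such pairs have probability at most $2\varepsilon$. Thus $\delta_n(d)\le\gamma_n(d)+2\varepsilon_n$. ∎

Fix these pieces for the rest of the paper.

## 4. Tracking

Let $\Phi$ be the countable set of local formulas, each with its list of variables. The *profile* of $C\subseteq A_n$ is the point $\pi(C)$ of $K=[0,1]^\Phi$ with coordinates
$$\pi_\phi(C)=\Pr[\mathbf A_n\models\phi(x_1,\dots,x_p)\text{ and }x_1,\dots,x_p\in C].$$
The space $K$ is compact and metrizable; fix a metric $\rho$. Let $m$ be the coordinate indexed by $x_1=x_1$, so that $m(\pi(C))=\nu(C)$.

The profiles $\pi(X_n)$ of any cluster $X$ converge, because each coordinate is the probability of a local formula once $X$ is marked.

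**Lemma 2.** *For every continuous $f:K\to\mathbb R$, the sums $\sum_{C\in\mathcal P_n}\nu(C)^2f(\pi(C))$ converge.*

**Proof.** If $\phi$ has $p\ge2$ variables, then
$$\sum_{C\in\mathcal P_n}\pi_\phi(C)=\Pr[\phi\text{ and }x_1\sim x_j\text{ for }j=2,\dots,p].$$
For every $d$, this is within $(p-1)\delta_n(d)$ of the convergent sequence
$$\Pr[\phi\text{ and }\operatorname{dist}(x_1,x_j)\le d\text{ for }j=2,\dots,p].$$
By Lemma 1(c), it therefore converges.

We have $\pi_\phi(C)\pi_\psi(C)=\pi_\chi(C)$, where $\chi$ is the conjunction of $\phi$ and $\psi$ on disjoint variables. So if $f$ is a monomial in the coordinates, then $\nu(C)^2f(\pi(C))=\pi_\phi(C)$ for a fixed $\phi$ with at least two variables. This proves the lemma for polynomials. They are uniformly dense by Stone–Weierstrass, and $\sum_C\nu(C)^2\le1$, so the general case follows. ∎

A *tracking* is a family $(G^i)_{i\in I}$, with $I\subseteq\{1,2,\dots\}$, of disjoint sequences such that each $G_n^i$ is a piece or is empty, and:

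- **(T1)** $\pi(G_n^i)$ converges to some $z^i$, and $\lambda_i:=m(z^i)>0$.
- **(T2)** $\sum_i|\nu(G_n^i)-\lambda_i|\to0$.
- **(T3)** For every $\eta>0$ there is $k$ such that, for all large $n$, every piece of measure at least $\eta$ is some $G_n^i$ with $i\le k$.

Disjointness and (T1) imply $\sum_i\lambda_i\le1$.

**Lemma 3.** *A tracking exists.*

**Proof.** Let $\lambda_1=\limsup_n\max_{C\in\mathcal P_n}\nu(C)$. If $\lambda_1=0$, stop. Otherwise, by compactness, there are pieces along a subsequence whose profiles converge to a point $z^1$ with $m(z^1)=\lambda_1$.

For $\eta>0$, apply Lemma 2 to $f=\max(0,\eta-\rho(\cdot,z^1))$. The subsequence shows that the limit of the sums is at least $\lambda_1^2\eta>0$. So for *all* large $n$, some piece has profile within $\eta$ of $z^1$. Let $G_n^1$ be a piece with profile nearest to $z^1$, or $\emptyset$ if there is no piece. Then $\pi(G_n^1)\to z^1$.

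Deleting $G_n^1$ from $\mathcal P_n$ subtracts a convergent term from each sum in Lemma 2. We can therefore repeat the argument on the remaining pieces to obtain $G^2,G^3,\dots$, all satisfying (T1). Either the process stops with some $\lambda_{k+1}=0$, or $\lambda_k\to0$ because $\sum_i\lambda_i\le1$. In both cases (T3) holds: take $k$ with $\lambda_{k+1}<\eta$.

Finally, by (F1) choose $k_n\to\infty$ with $\sum_{i\le k_n}|\nu(G_n^i)-\lambda_i|\to0$, and replace $G_n^i$ by $\emptyset$ when $i>k_n$. This gives (T2). Only finitely many terms of each $G^i$ change, so (T1) and (T3) survive. ∎

For a tracking and a point $z$ with $m(z)>0$, put $J(z)=\{i:z^i=z\}$. This set is finite since $\sum_i\lambda_i\le1$. Every tracking also satisfies:

- **(T4)** If $C_n$ is a piece for all large $n$ and $\pi(C_n)\to z$ with $m(z)>0$, then $C_n\in\{G_n^i:i\in J(z)\}$ for all large $n$.

Indeed, (T3) leaves only finitely many possible indices, and by (T1) an index with $z^i\ne z$ can occur only finitely often.

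## 5. Marking

**Lemma 4.** *Given any tracking, put*
$$S_n=\bigcup_i\partial G_n^i,\qquad R_n=A_n\setminus\Big(S_n\cup\bigcup_iG_n^i\Big).$$
*Then $R$ and the $G^i$ form a clustering, and $R$ is residual.*

**Proof.** Pieces are non-adjacent, so $S_n$ meets no $G_n^i$ and is exactly the uncovered part. It is negligible by Lemma 1(a). No point of $R_n$ has a neighbour in any $G_n^i$, so $\partial R_n\subseteq S_n$. By (T2), $\nu(R_n)\to1-\sum_i\lambda_i$, so the masses sum to $1$.

Fix $\eta>0$. By (T3), for large $n$ each $u\in R_n$ lies in no piece or in a piece of measure less than $\eta$. Lemma 1(b) in the first case, and Lemma 1(a) with (F2) in the second, give $\nu(N_{r_n}(u))\le\eta+\varepsilon_n$. Hence
$$\max_{u\in R_n}\nu(N_{r_n}(u))\to0. \tag{1}$$

It remains to prove that the marked sequence converges. First, for a local formula $\theta(x)$ in one variable,
$$\pi_\theta(R_n)=\Pr[\theta]-\sum_i\pi_\theta(G_n^i)+o(1)\quad\text{converges}. \tag{2}$$
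This follows from (T1), because (T2) controls the tails of the sum.

Write $G^0=R$, and let $\psi(x_1,\dots,x_p)$ be $t$-local in the marked signature. The probability that some $x_j$ falls in $S_n\cup\bigcup_{i>k}G_n^i$ is at most $p\sum_{i>k}\lambda_i+o(1)$. It therefore suffices to fix labels $\ell_1,\dots,\ell_p\in I\cup\{0\}$ and show that $\Pr[\psi\text{ and }E]$ converges, where $E$ is the event that $x_j\in G_n^{\ell_j}$ for all $j$.

Divide the variables into blocks $\bar x_b$. Variables with the same nonzero label form one block, and each variable with label $0$ is a block by itself. Let $\ell(b)$ be the label of block $b$.

Work on $E$. By (1) and the negligibility of $S$, after discarding an event of probability $o(1)$ we may assume that:

- no $x_j$ lies in $N_{2t+1}(S_n)$;
- any two variables with label $0$ are at distance greater than $2t+1$.

By (F2), $N_{2t+1}(x_j)\subseteq G_n^{\ell_j}$. Thus variables in different blocks are at distance greater than $2t+1$. The marked structure induced on $N_t(\bar x)$ is therefore the disjoint union of those induced on the sets $N_t(\bar x_b)$. Every point of $N_t(\bar x_b)$ carries the mark $\ell(b)$ and no other.

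Apply (F3) to this disjoint union. In each resulting statement about block $b$, replace the marks by "true" or "false" and restrict the quantifiers to $N_t(\bar x_b)$. This expresses $\psi$ as a Boolean combination, independent of $n$, of unmarked local formulas that each involve one block. Write it as a finite disjunction of mutually exclusive conjunctions $\bigwedge_b\theta_{a,b}(\bar x_b)$. The blocks are independent, so
$$\Pr[\psi\text{ and }E]=\sum_a\prod_b\pi_{\theta_{a,b}}\big(G_n^{\ell(b)}\big)+o(1).$$
Each factor converges, by (T1) if $\ell(b)\ne0$ and by (2) if $\ell(b)=0$. ∎

## 6. Proof of the theorem

Take a tracking from Lemma 3 and its clustering from Lemma 4.

### Part 1

Call a sequence $X$ *tight* if
$$\lim_d\limsup_n\Pr[x,y\in X_n\text{ and }\operatorname{dist}(x,y)>d]=0.$$
We claim that a cluster $X$ of positive mass is globular if and only if it is tight.

If a $d$-ball covers $X_n$ up to measure $\eta$, then the displayed probability for $2d$ is at most $2\eta$. So globular clusters are tight.

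Conversely, let $X$ be tight. For $x\in X_n\setminus N_d(\partial X_n)$, the $d$-balls of $x$ in $\mathbf A_n$ and in $\mathbf A_n[X_n]$ coincide, by (F2). As $\partial X$ is negligible, tightness also holds for the distance in $\mathbf A_n[X_n]$. Choose $d$ so that the corresponding probability is at most $\eta\,\nu(X_n)$ for all large $n$. Averaging over $x\in X_n$ gives a $d$-ball that covers $X_n$ up to measure $\eta$. This proves the claim.

Every sequence of pieces is tight by Lemma 1(c). Hence each $G^i$ is globular. By Lemma 4, $R$ is residual.

### Part 2

If $G^i$ and $G^j$ are interweaving, the sequence alternating between them is a cluster. Its profiles converge, so $z^i=z^j$.

Conversely, permute the indices in a set $J(z)$, arbitrarily for each $n$. The result is again a tracking. By Lemma 4 and part 1,
$$(G_n^{i(n)})\text{ is a globular cluster for every choice of }i(n)\in J(z). \tag{3}$$
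So the interweaving classes are exactly the nonempty sets $J(z)$. They are finite, and their members have mass $m(z)$.

Let $(\mathbf B_n)$ be a locally convergent conservative lift. Lemma 1 involves only distances and measures, so the same pieces serve for $(\mathbf B_n)$. Lemma 3 gives a tracking $(H^j)$ for $(\mathbf B_n)$. It is also a tracking for $(\mathbf A_n)$, because the profile in $\mathbf A_n$ consists of some of the coordinates of the profile in $\mathbf B_n$.

Let $J'(z)$ be the finite set of those $j$ for which $H^j$ has limit profile $z$ in $(\mathbf A_n)$. Applying (T4) in both directions gives
$$\bigcup_{i\in J(z)}G_n^i=\bigcup_{j\in J'(z)}H_n^j\qquad\text{for all large }n.$$
By Lemma 4, the right side is a finite union of members of a clustering of $(\mathbf B_n)$, hence a cluster of $(\mathbf B_n)$. So the left side is universal.

This completes the proof of the main theorem of [1]. We finish with its two complements.

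### Part 3

Suppose that $Y_n=G_n^{i(n)}$ with all $i(n)$ in one class, and that $\Delta=X\mathbin\triangle Y$ is negligible. By (3), $Y$ is a globular cluster. We have $\partial X\subseteq\partial Y\cup N_1(\Delta)$. A $t$-local formula cannot distinguish marking $X_n$ from marking $Y_n$ unless some variable falls in $N_t(\Delta_n)$. So $X$ is a cluster. It has the same mass as $Y$ and is tight, so it is globular.

Conversely, let $X$ be globular of mass $\lambda$. There are $d_0$ and points $u_n$ with $\nu(X_n\cap N_{d_0}(u_n))\ge\lambda/2$ for large $n$. By Lemma 1(b), for large $n$ the point $u_n$ lies in a piece $C_n$. By Lemma 1(a) and (F2),
$$\nu(X_n\cap C_n)\ge\lambda/2-\varepsilon_n.$$

Put $\Delta_n=X_n\mathbin\triangle C_n$ and $U_n=\partial X_n\cup\partial C_n$. The sequence $U$ is negligible. If $x\in X_n\cap C_n$ and $y\in\Delta_n$, then one of $X_n,C_n$ contains both points, while the other contains only $x$. By (F2), for any $d$, either $x\in N_d(U_n)$ or $\operatorname{dist}(x,y)>d$. Both $X$ and $(C_n)$ are tight, so letting $n\to\infty$ and then $d\to\infty$ gives
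$$\nu(X_n\cap C_n)\,\nu(\Delta_n)\to0.$$
Thus $\nu(\Delta_n)\to0$. By (F2) again, $N_d(\Delta_n)\subseteq\Delta_n\cup N_d(U_n)$, so $\Delta$ is negligible.

Finally, $|\pi_\phi(C_n)-\pi_\phi(X_n)|\le p\,\nu(\Delta_n)$ when $\phi$ has $p$ variables. So $\pi(C_n)$ converges to a point $z$ with $m(z)=\lambda$, and (T4) supplies the indices $i(n)\in J(z)$.

### Part 4

For $w\ge1$,
$$\mu_w=\lim_n\sum_{C\in\mathcal P_n}\nu(C)^{w+1}=\sum_j\lambda_j^{w+1}.$$
The first equality follows from Lemma 1(c), as in the proof of Lemma 2. The second follows from (T2) and (T3), since pieces of measure less than $\eta$ contribute at most $\eta$ in total. Therefore
$$\sum_{w\ge1}\mu_w\frac{(\mathrm is)^w}{w!}=\sum_j\lambda_j\big(e^{\mathrm i\lambda_js}-1\big),$$
and the series on the right converges uniformly for real $s$.

As $T\to\infty$, the mean of $e^{\mathrm ias}$ over $[-T,T]$ tends to $1$ if $a=0$ and to $0$ otherwise. Multiplying by $e^{-\mathrm i\lambda s}$ and averaging termwise thus gives $\lambda\cdot|\{j:\lambda_j=\lambda\}|$, as required. ∎
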